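\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Severi's problem]{On Severi's Problem for rank-2 Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vector bundle, subbundle, ruled surface, Krawtchouk polynomial}
\subjclass[2020]{Primary: 14H60; Secondary: 14H51, 33C45}

\begin{abstract}
We determine, for every sufficiently large $g$, the exact maximum of $h^0(E)$ over all semistable bundles $E$ of rank 2, degree $d$ and Segre invariant $s$ on curves of genus $g$. Cilleruelo and Sols proved that $h^0(E)\le\frac{d-s}2+2$ for $s\le d\le 4g-4-s$. We show that in large genus a stable bundle attaining this bound either comes from the tangent bundle of the plane, or has canonical determinant, $s=g-1$ and $g$ odd. Bundles of the second kind exist in every odd genus.
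\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible complex projective curve of genus $g\ge2$ and $E$ a vector bundle of rank 2 and degree $d$ on $X$. Write $m$ for the largest degree of a line subbundle of $E$ and
$$
s=d-2m
$$
for the {\it Segre invariant}. Thus $E$ is stable (semistable) if $s>0$ ($s\ge0$), and $s\le g$ by Nagata's theorem \cite{Na}. Severi asked for the minimal degree of a directrix of a ruled surface. For bundles, this is the problem of finding the best bound for $h^0(E)$ in terms of $g$, $d$ and $s$. Only the range $s\le d\le4g-4-s$ is of interest, since outside it $h^0(E)$ or $h^1(E)$ vanishes.

Cilleruelo and Sols \cite{CS} proved that $h^0(E)\le m+2$ for semistable $E$ in this range, and that equality forces a certain Krawtchouk polynomial to vanish. They named the bundles attaining the bound {\it Severi bundles} and found all of them for $d-s=2$ and $d-s=4$. For larger $d-s$ their criterion leaves infinitely many cases undecided. These include all admissible $s>0$ when $g$ is odd and $d=2g-2$, and several further infinite families \cite{HS}. No complete list of the integer zeros of Krawtchouk polynomials is known \cite{KL}.

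In this paper we settle the problem apart from finitely many triples $(g,d,s)$. We prove that for large $g$ every stable Severi bundle is of one of two types (Theorem \ref{main}):
\begin{enumerate}
\item[(a)] $X$ is a smooth plane curve, and $E$ or $E^*\otimes\omega_X$ is $T_{\PP^2}(-1)|_X$;
\item[(b)] $g$ is odd, $\det E=\omega_X$ and $s=g-1$.
\end{enumerate}
Type (b) occurs in every odd genus, so stable Severi bundles exist for every positive even value of $d-s$. Together with examples on hyperelliptic curves, this gives the exact maximum of $h^0(E)$ (Theorem \ref{exact}). We do not obtain an explicit threshold for $g$, and finitely many further triples in small genus are not excluded.

In section 2 we show that, for a Severi bundle which is minimal among its twists, the zero found in \cite{CS} is the {\it smallest} zero of the Krawtchouk polynomial. Section 3 rules out integral smallest zeros in a wide range, by comparing the size of a neighbouring value with its prime factorization. Bundles of degree beyond this range are treated in section 4 by Castelnuovo theory. The classification is completed in section 5, and section 6 contains the examples.

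\section{Minimal Severi bundles}

The {\it Krawtchouk polynomials} are given by
$$
\sum_i K_i(y,N)z^i=(1-z)^y(1+z)^{N-y}.
$$
Differentiating, we find that $a_i=K_i(y,N)$ satisfies
\begin{equation}\label{rec}
(i+1)a_{i+1}=(N-2y)a_i-(N-i+1)a_{i-1}.
\end{equation}
In particular no two consecutive terms of $a_0,\dots,a_N$ vanish. To a bundle $E$ we attach the numbers
$$
r=m+1,\qquad y=g-s,\qquad N=2g-s,\qquad r'=N-r.
$$
Then $N-2y=s$ and $\sum a_iz^i=(1+z)^g(1-z)^y$. The range $s\le d\le4g-4-s$ becomes $r,r'\ge1$. Replacing $E$ by $E^*\otimes\omega_X$ preserves $s$ and interchanges $r$ and $r'$. Twisting by a line bundle of degree $j$ preserves $s$ and adds $j$ to $r$.

\begin{theorem}[{\cite[Theorem 0.2]{CS}}]\label{CS}
If $E$ is semistable and $r,r'\ge1$, then $h^0(E)\le m+2$, and equality implies $a_r=0$.
\end{theorem}

From now on a {\it Severi bundle} is a {\it stable} bundle with $r,r'\ge1$ and $h^0(E)=m+2$. Since $a_1=s\neq0$, it has $m\ge1$. By Riemann--Roch, $E^*\otimes\omega_X$ is then also a Severi bundle. We call $E$ {\it minimal} if $d\le2g-2$ and no twist of $E$ by a line bundle of negative degree is a Severi bundle. For minimal $E$ we have $r\le g$, and
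\begin{equation}\label{min}
h^0(E\otimes A^{-1})\le m+1-\deg A\qquad\mbox{if } 1\le\deg A\le m+1.
\end{equation}
For $\deg A\le m$ this follows from Theorem \ref{CS}, and for $\deg A=m+1$ from the definition of $m$.

\begin{lemma}\label{va}
Let $E$ be a minimal Severi bundle and $L=\det E$. Then the map $\Lambda^2H^0(E)\to H^0(L|_D)$ is surjective for every effective divisor $D$ of degree at most $m+1$.
\end{lemma}

\begin{proof}
Suppose $D$ is a counterexample of least degree $j$, and let $\lambda\ne0$ be a linear form on $H^0(L|_D)$ which kills the image. It does not factor through $H^0(L|_{D-p})$ for any $p\in D$, so it is non-zero on every non-zero submodule of $L|_D$. Hence the alternating form $\lambda(\sigma\wedge\tau)$ on the $2j$-dimensional space $H^0(E|_D)$ is non-degenerate. The image of $H^0(E)$ is isotropic, so has dimension at most $j$. This gives $h^0(E(-D))\ge m+2-j$, contradicting \eqref{min}.
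\end{proof}

For integers $0\le y<N/2$ and $1\le r\le N$, we call $(N,y,r)$ a {\it first zero} if $a_0,\dots,a_{r-1}>0$ and $a_r=0$.

\begin{proposition}\label{first}
If $E$ is a minimal Severi bundle, then $(N,y,r)$ is a first zero and $h^0(L)\ge2m+1$.
\end{proposition}

\begin{proof}
Let $L^{[r]}$ be the bundle on the symmetric product $X_r$ with fibre $H^0(L|_D)$ at $D$. By Lemma \ref{va} we have an exact sequence of vector bundles
$$
0\lra M\lra H^0(L)\otimes\cO\lra L^{[r]}\lra0.
$$
Let $\xi$ be the ample class of $p+X_{r-1}$ and $\theta$ the pullback of the theta class. Since $M^*$ is globally generated, the numbers $e_i=\xi^{r-i}c_i(M^*)$ are non-negative. By \cite[Chapter VIII]{ACGH},
$$
c(M^*)=(1+\xi)^{d-g-r+1}e^{\theta/(1+\xi)},\qquad \xi^{r-k}\theta^k=k!\binom gk .
$$
So $e_i$ is the coefficient of $t^i$ in $(1+t)^{d-2g-r+1}(1+2t)^g$. For $k\in\ZZ$, let $A(k,j)$ be the coefficient of $z^j$ in $(1+z)^g(1-z)^k$. The substitution $t=z/(1-z)$ in the residue formula for $e_i$ gives
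$$
e_i=A(y-r+i,\,i).
$$

We show by induction on $i\le r$ that, with $k=y-r+i$, we have $A(k,j)>0$ for $0\le j<i$, and also for $j=i$ if $i<r$. This is clear if $i=0$ or $k\le0$, since $r\le g$. Otherwise we use
$$
A(k,j)=A(k-1,j)-A(k-1,j-1).
$$
The induction hypothesis and $e_i\ge0$ show that $A(k-1,j)>0$ for $0\le j\le i$. The polynomial $(1+z)^g(1-z)^{k-1}$ has only real roots. By Newton's inequalities, the ratios $A(k-1,j)/A(k-1,j-1)$ therefore decrease strictly for $1\le j\le i$. The last ratio is at least 1, so $A(k,j)>0$ for $j<i$. If $i<r$ and $A(k,i)=0$, then \eqref{rec} gives $A(k,i+1)<0$. But then $e_{i+1}=A(k,i+1)-A(k,i)<0$, which is impossible. This completes the induction.

The case $i=r$ and Theorem \ref{CS} give the first assertion. The case $i=m$ gives $c_m(M^*)\neq0$, so $M$ has rank at least $m$. This is the second assertion.
\end{proof}

\begin{proposition}\label{three}
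A minimal Severi bundle $E$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $m=1$, $X$ is a smooth plane curve of degree $s+2$ and $E\simeq T_{\PP^2}(-1)|_X$.
\item[(ii)] $g$ is odd, $s=g-1$ and $L\simeq\omega_X$.
\item[(iii)] $m\ge2$, $y\ge2$ and $r'>2r$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $m=1$, then by Lemma \ref{va} the 3-dimensional space $\Lambda^2H^0(E)$ embeds $X$ in $\PP^2$. In particular $E$ is globally generated, and
$$
0\lra L^{-1}\lra H^0(E)\otimes\cO_X\lra E\lra0
$$
is the restricted Euler sequence. This is (i).

Since $a_r=0$, we have $y\neq0$. If $y=1$, then $a_r=\binom gr-\binom g{r-1}$, so $2r=g+1$. Hence $d=2g-2$ and $h^0(L)\ge2m+1=g$, which gives (ii).

Finally suppose $y\ge2$. The line bundle $\omega_X\otimes L^{-1}$ has degree $r'-r$. By Proposition \ref{first} and Riemann--Roch it has at least $y$ independent sections. So $X$ has a base point free pencil $A$ of some degree $\gamma$ with $1\le\gamma\le r'-r$. Theorem \ref{CS} applies to $E\otimes A$, and the pencil trick gives
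$$
h^0(E\otimes A^{-1})\ge2h^0(E)-h^0(E\otimes A)\ge m+2-\gamma.
$$
By \eqref{min} this forces $\gamma\ge m+2$. Hence $r'-r>r$.
\end{proof}

\section{First zeros of Krawtchouk polynomials}

In this section $(N,y,r)$ is an arbitrary first zero. We put
$$
x=N-y,\quad s=x-y,\quad r'=N-r,\quad u=\sqrt{r'/r},\quad\beta_i=\sqrt{i(N-i+1)}.
$$
Since $a_{N-i}=\pm a_i$, we have $r\le r'$, so $\beta_1<\dots<\beta_r$. Let $\eta_r$ be the largest zero of the monic Hermite polynomial of degree $r$ for the weight $e^{-t^2/2}$. We recall that
\begin{equation}\label{herm}
\eta_3^2=3,\qquad\eta_r^2\le4(r-1),\qquad4r-\eta_r^2\to\infty\ \mbox{ as } r\to\infty
\end{equation}
(see \cite[\S\S6.2, 6.32]{Sz}).

\begin{lemma}\label{edge}
{\rm(i)} We have $s^2\le N\eta_r^2$, and $s=2ru(1+o(1))$ as $r\to\infty$, uniformly in $N$.

{\rm(ii)} If $r<r'$, then $(N,r,y)$ is also a first zero.
\end{lemma}

\begin{proof}
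(i) By \eqref{rec}, the numbers $v_i=a_i\binom Ni^{-1/2}$ satisfy $\beta_{i+1}v_{i+1}+\beta_iv_{i-1}=sv_i$. So $(v_0,\dots,v_{r-1})$ is a positive eigenvector of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\beta_1,\dots,\beta_{r-1}$. Hence $s$ is the largest eigenvalue of this matrix. With entries $\sqrt i$ in place of $\beta_i\le\sqrt{iN}$, the largest eigenvalue is $\eta_r$. This gives the first statement.

Bounding row sums, and testing on the vector whose last $k$ entries are 1 and whose other entries are 0, we get
$$
2\beta_{r-k}(1-1/k)\le s\le2\beta_{r-1}.
$$
The choice $k=[\sqrt r]$ gives the second statement.

(ii) We have $\binom NyK_i(y,N)=\binom NiK_y(i,N)$. So $K_y(\cdot,N)$ is positive at $0,\dots,r-1$ and vanishes at $r$. The $K_j(\cdot,N)$ are orthogonal polynomials for a measure supported on $\{0,\dots,N\}$. Hence their zeros are simple, and there is an integer strictly between any two zeros of $K_y(\cdot,N)$ \cite[\S3.41]{Sz}. It follows that $r$ is the smallest zero of $K_y(\cdot,N)$. By interlacing, $K_j(r,N)>0$ for $j<y$.
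\end{proof}

We next study the positive integer $c=(r'+1)a_{r-1}$.

\begin{lemma}\label{primes}
{\rm(i)} Every prime power dividing $c$ is at most $N$.

{\rm(ii)} If a prime $p>r$ divides $c$, then the least non-negative residues $x_0,y_0$ of $x,y$ modulo $p$ satisfy $x_0+y_0<r$.
\end{lemma}

\begin{proof}
Put $f=(1+z)^x(1-z)^y$ and $P=\sum_{i<r}a_iz^i$. From \eqref{rec} and $a_r=0$ we obtain
\begin{equation}\label{ode}
(1-z^2)P'-(s-Nz)P=cz^r,
\end{equation}
that is
$$
(P/f)'=cz^r(1+z)^{-x-1}(1-z)^{-y-1}.
$$

(i) The partial fraction expansion of $z^r(1+z)^{-x-1}(1-z)^{-y-1}$ has coefficients in $\ZZ[\frac12]$. It has no polynomial part, and no simple pole terms because it is a derivative. Integrate it, using the fact that $P/f$ equals 1 at $0$ and vanishes at $\infty$. We find that $\operatorname{lcm}(1,\dots,x)/c\in\ZZ[\frac12]$. This deals with odd primes.

For the prime 2, put $w=1/(1+z)$. Then $P/f$ becomes
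$$
\Phi(w)=w^NP\Bigl(\frac{1-w}w\Bigr)(2w-1)^{-y}=\sum_{k\ge1}\varphi_kw^k,\qquad\varphi_k\in\ZZ,
$$
and $\Phi'=-cw^{r'}(1-w)^r(2w-1)^{-y-1}$. So $c$ divides every $k\varphi_k$. Modulo 2, $\Phi$ is a polynomial of degree at most $N$ taking the value $P(0)=1$ at $w=1$. Hence $\varphi_k$ is odd for some $k\le N$, and any power of 2 dividing $c$ divides this $k$.

(ii) Modulo $p$, \eqref{ode} says that $P'/P=x/(z+1)+y/(z-1)$. The orders of $P$ modulo $p$ at $-1$ and $1$ are therefore congruent to $x$ and $y$. Their sum is at most $\deg P<r$.
\end{proof}

\begin{proposition}\label{arith}
For every constant $C$ there are only finitely many values of $r$ for which a first zero exists with $r\le y$ and $s\le Cr^2$.
\end{proposition}

\begin{proof}
Suppose we have a sequence of such first zeros with $r\to\infty$. Implied constants may depend on $C$. By Lemma \ref{edge}(i) we have $u=O(r)$, $N=O(r^3)$ and
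\begin{equation}\label{yr}
\frac yr=\frac{u^2+1}2-u(1+o(1)).
\end{equation}
Since $y\ge r$, we may assume that $u$ tends to a limit $u_\infty\in[1+\sqrt2,\infty]$.

\medskip
{\bf Step 1}: {\it For large $r$,}
\begin{equation}\label{low}
\log c\ge r(\log u+1.45).
\end{equation}
The numbers $w_i=ia_i/a_{i-1}$ satisfy $w_1=s$ and $w_{i+1}=s-\beta_i^2/w_i\ge0$ for $i<r$. By induction, as long as $2\beta_i\le s$,
$$
w_i\ge\frac s2\Bigl(1+\sqrt{1-4\beta_i^2/s^2}\Bigr).
$$
Indeed the right-hand side is a fixed point of $w\mapsto s-\beta_i^2/w$ and decreases with $i$. With $t=i/r$ we have
$$
1-4\beta_i^2/s^2=(1-t)(1-t/u^2)+o(1).
$$
So only $o(r)$ indices $i<r$ have $2\beta_i>s$, and for these $w_i\ge\beta_i^2/s>s/4$. For large $r$ we also have $\sqrt{1-t/u^2}\ge0.909$. By concavity of the logarithm,
$$
\int_0^1\log\bigl(1+0.909\sqrt{1-t}\bigr)\,dt\ge0.909\int_0^1\log\bigl(1+\sqrt{1-t}\bigr)\,dt=0.4545.
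$$
Now \eqref{low} follows from $a_{r-1}=w_1\cdots w_{r-1}/(r-1)!$ and Stirling's formula.

\medskip
{\bf Step 2}: {\it The large prime factors of $c$.}
Let $\cP$ be the set of primes $p>r$ dividing $c$, and put $W=\sum_{p\in\cP}\log p$. For $p\in\cP$ write $x=x_1p+x_0$ and $y=y_1p+y_0$ as in Lemma \ref{primes}(ii), and put
$$
n=x_1+y_1,\qquad j=x_1-y_1.
$$
Then
\begin{equation}\label{nj}
r'<np\le N,\qquad|s-jp|<r,\qquad|ns-jr'|\le nr.
\end{equation}
The last inequality holds because $ns-jr'=n(x_0-y_0)+j(r-x_0-y_0)$. Since $y\ge r$ and $s>r$, we also have
$$
1\le j\le n-2,\qquad j\equiv n\bmod2,\qquad n\le u^2+1.
$$

\medskip
{\bf Step 3}: {\it The case $u_\infty<\infty$.}
Here $N=O(r)$. By Lemma \ref{primes}(i) and the prime number theorem, $\log c\le r+W+o(r)$. The primes with a given value of $n$ contribute at most $r/n+o(r)$ to $W$. Write $v=u_\infty$. Passing to the limit in \eqref{nj}, we get $W\le r(\Sigma+o(1))$, where $\Sigma$ is the sum of $1/n$ over those $n\le v^2+1$ for which
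$$
|2nv-jv^2|\le n\quad\mbox{for some $j\equiv n\bmod 2$ with }1\le j\le n-2.
$$
Call these $n$ admissible. They are at least 3.

If $v\le5$, then $6v-v^2>3$, so $n=3$ is not admissible. Hence
$$
\Sigma\le\log\frac{v^2+1.5}{3.5}<\log(1.52\,v).
$$
Suppose $v\ge5$ and put $T=(v^2-2v)/2$. If $n$ and $n+1$ are both admissible, then $|2v-kv^2|\le2n+1$ for some odd $k$, so $2n+1\ge2T$. Thus no two admissible integers in $[3,T]$ are consecutive, and
$$
\Sigma\le\frac12\log\frac{T+1}2+\log\frac{v^2+1.5}{T-0.5}
=\log\left(v\cdot\frac{v+1.5/v}{v-1}\cdot\frac{(v-1)\sqrt{(v-1)^2+1}}{(v-1)^2-2}\right).
$$
The last two factors decrease with $v$, and at $v=5$ their product is less than $1.562$. So in either case $\Sigma<\log v+0.446$. This contradicts \eqref{low}.

\medskip
From now on $u\to\infty$. Lemma \ref{primes}(i) and Chebyshev's bound give $\log c=O(r+W)$. It therefore suffices to prove that $W=o(r\log u)$. By \eqref{nj} we have $j=O(u)$. Moreover, for each $j$ there are $O(j)$ possible values of $n$, all of order $ju$.

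\medskip
{\bf Step 4}: {\it The case $u\to\infty$, $u\le r^{1/5}$.}
The primes with a given $n$ lie in an interval of length $r/n\ge r^{3/5}/2$. By the Brun--Titchmarsh inequality they contribute $O(r/n)$ to $W$. So each $j$ contributes $O(r/u)$, and $W=O(r)$.

\medskip
{\bf Step 5}: {\it The case $u\ge r^{1/5}$.}
Since $\log p=O(\log u)$, it is enough to show that $\#\cP=o(r)$. Put $\lambda=\sqrt{\log r}$. There are $o(r)$ primes below $r\lambda$. The other primes of $\cP$ have $j\le J$, where $J=O(u/\lambda)=O(r/\lambda)$.

Each $n$ allows at most $1+r/n$ primes, so each $j$ allows $O(j+r/u)$ primes. Hence the values $j\le J$ with $j\le j_0=\sqrt r\,\lambda^{-1/4}$ account for $O(j_0^2+Jr/u)=o(r)$ primes.

Now consider the range $Q\le j<2Q$, where $j_0\le Q\le J$, and put $\Lambda=(u/Q)^{1/3}$. For each $j$ the primes lie in an interval of length $2r/j$. Call $j$ {\it bad} if two of these primes, $p$ and $p+\ell$, satisfy $1\le\ell\le\Lambda$. The values of $j$ which are not bad account for $O(Q+r/\Lambda)$ primes.

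Let $j$ be bad. By \eqref{nj}, both $N/p$ and $N/(p+\ell)$ are within $O(Q/u)$ of integers. Their difference is
$$
\frac{\ell N}{p(p+\ell)}=\frac{\ell Nj^2}{s^2}\bigl(1+O(1/u)\bigr),
$$
and $N/s^2$ is of order $1/r$. As $Q=O(r)$, it follows that $\ell Nj^2/s^2$ is within $O(\ell Q/u)$ of an integer. For fixed $\ell$, the numbers $\ell Nj^2/s^2$ lie in an interval of length $O(\ell Q^2/r)$, and their spacing is of order $\ell Q/r$. Since $u=O(r)$, the condition holds for $O\bigl((1+\ell Q^2/r)\,r/u\bigr)$ values of $j$. Summing over $\ell\le\Lambda$, the bad $j$ account for
$$
O\Bigl(\Bigl(\Lambda+\frac{\Lambda^2Q^2}r\Bigr)\frac ru\cdot\frac rQ\Bigr)
=O\Bigl(r\lambda^{1/2}(Q/u)^{2/3}+r(Q/u)^{1/3}\Bigr)
$$
primes, where we have used $r/Q^2\le\lambda^{1/2}$. Finally we sum over $Q=j_0,2j_0,4j_0,\dots$ up to $J=O(u/\lambda)$. The total is $O(J+r\lambda^{-1/6})=o(r)$, as required.
\end{proof}

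\section{Severi bundles of large degree}

We need a lifting lemma. Its proof follows the method of Laudal \cite{La}; see \cite{CC} for more general results.

\begin{lemma}\label{lift}
Let $X\subset\PP^n$ be an integral curve of degree $d$ whose general hyperplane section lies on an integral curve of degree $\delta$. If $d>\delta(\delta+1)$, then $X$ lies on an integral surface of degree $\delta$.
\end{lemma}

\begin{proof}
Write the general hyperplane as $H_b=\{z_0=\sum_{i\ge1} b_iz_i\}$, with coordinates $z=(z_1,\dots,z_n)$. The curve $Y_b\subset H_b$ of degree $\delta$ is unique by B\'ezout's theorem, so it is defined over $\CC(b)$. The affine cones over the $Y_b$ form an irreducible variety $\mathcal Y$ of dimension $n+2$ in the $(b,z)$-space. The vector fields
$$
D_{ij}=z_j\,\partial/\partial b_i-z_i\,\partial/\partial b_j
$$
span the tangent spaces to the fibres of $\pi(b,z)=(\sum b_iz_i,z)$ for $z\neq0$.

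Let $F(b,z)$ vanish on $\mathcal Y$ and be homogeneous of degree $\delta$ in $z$. Then $F$ vanishes on the preimage under $\pi$ of the cone over $X$, and hence so does $D_{ij}F$. Thus $D_{ij}F$ is a form of degree $\delta+1$ vanishing at $d$ points of $Y_b$, so it vanishes on $Y_b$. Such forms $F$ generate the ideal of $\mathcal Y$ at its generic point (take cones over $Y_b$). Hence the $D_{ij}$ are tangent to $\mathcal Y$, and $\mathcal Y$ is generically a union of fibres of $\pi$. The closure of $\pi(\mathcal Y)$ is therefore the cone over a surface containing $X$ whose section by $H_b$ is $Y_b$.
\end{proof}

\begin{lemma}\label{surf}
Let $E$ be a minimal Severi bundle with $m\ge2$ and $d\ge1000m^2$. Embed $X$ in $\PP^n$ by $|L|$, so that $n\ge2m$. Then $X$ lies on an integral surface $S$ of degree $\delta<\eta_r^2+1$.
\end{lemma}

\begin{proof}
By Proposition \ref{first}, Lemma \ref{edge}(i) and \eqref{herm},
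\begin{equation}\label{genus}
2g\ge N\ge(d-2m)^2/\eta_r^2,\qquad\mbox{so}\qquad g>0.12\,d^2/m.
\end{equation}
Let $\Gamma$ be a general hyperplane section of $X$, with Hilbert function $\phi$, and put $\Delta\phi(j)=\phi(j)-\phi(j-1)$. We recall from \cite[Chapter III]{ACGH} that $\Gamma$ is in uniform position and that
$$
g\le\sum_{j\ge1}(d-\phi(j)),\qquad\phi(j+1)\ge\min(d,\phi(j)+n-1).
$$

Let $j_1$ be the least $j\ge5m$ with $\Delta\phi(j)\le5m$. By Macaulay's theorem, $\Delta\phi$ is non-increasing from $j_1$ on. Suppose it decreases strictly until it reaches 0. Then $\phi(j)=d$ for $j\ge j_1+5m$. Splitting the sum at $5m$ and $j_1$, we get
$$
g\le5md+\frac{d^2}{10m}+5md\le0.11\,\frac{d^2}m,
$$
contradicting \eqref{genus}. So $\Delta\phi(j)=\Delta\phi(j+1)=\delta$ for some $j$ and $\delta$ with $0<\delta\le5m\le j$. By a theorem of Bigatti, Geramita and Migliore (\cite{BGM}; see \cite[Theorem 6.2]{Mi}), points in uniform position with this property lie on an integral curve $Y$ of degree $\delta$. Lemma \ref{lift} now gives a surface $S$ of degree $\delta$.

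It remains to improve the bound on $\delta$. The curve $Y$ spans $\PP^{n-1}$ and $n-2\ge m$. So its general hyperplane section imposes $\delta$ conditions on forms of each degree $i\ge5$. Hence $Y$ imposes at least $\delta(j-4)$ conditions on forms of degree $j$. By B\'ezout's theorem, $\phi(j)\ge\delta(j-4)$ for $j<d/\delta$. For the largest such $j$ we have $d-\phi(j)\le5\delta$, and $\phi$ reaches $d$ after at most 25 further steps. Therefore
$$
g\le\frac{d^2}{2\delta}+4d+125\delta\le\frac{d^2}{2\delta}+5d.
$$
Together with \eqref{genus} and $\eta_r^2\le4m$, this gives
$$
\delta\le\frac{\eta_r^2}{1-44m/d}<\eta_r^2+1.\qedhere
$$
\end{proof}

\begin{proposition}\label{large}
There is a constant $m_0$ such that every minimal Severi bundle with $m=2$ or $m\ge m_0$ has $d<1000m^2$.
\end{proposition}

\begin{proof}
Using \eqref{herm}, choose $m_0\ge2$ so that $\eta_{m+1}^2\le4m-32$ for $m\ge m_0$. Suppose $d\ge1000m^2$, and take $S$ as in Lemma \ref{surf}. Let $\widetilde S$ be the minimal resolution of the normalization of $S$, with canonical class $K$ and hyperplane class $H$. A general hyperplane section of $S$ has fewer than $\delta^2<d$ singular points. So $X$ is not contained in the singular locus of $S$, and we identify it with its strict transform.

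We claim that $\widetilde S$ is covered by rational curves of degree at most $m-1$. If $m=2$, then $\delta\le3$ and $n\ge4$. So $S$ is a cubic surface in $\PP^4$, which is ruled by lines. If $m\ge m_0$, then $\delta\le4m-32<2(n-1)$. By Clifford's theorem, a general member of $|H|$ has genus at most $\delta-n+1$. Hence $K\cdot H\le\delta-2n\le-32$. The theorem of Miyaoka and Mori \cite[Theorem II.5.8]{Ko} now gives, through each point of such a member, a rational curve of degree at most
$$
\frac{4H^2}{-K\cdot H}\le\frac m2\le m-1.
$$
This proves the claim. There are only countably many negative curves. So we can choose a rational curve $R$ with $R^2\ge0$ and $1\le e=H\cdot R\le m-1$.

A general projection of $S$ to $\PP^3$ shows that $K=(\delta-4)H-\Delta$ with $\Delta$ effective. Since $K\cdot H\ge-\delta-2$, we have $H\cdot\Delta\le\delta^2<d$. So $X$ is not a component of $\Delta$, and by \eqref{genus}
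$$
X^2=2g-2-K\cdot X\ge2g-2-\delta d\ge6d.
$$
The Hodge index theorem, applied to the components of $X$ and $R$ orthogonal to $H$, gives
$$
X\cdot R\ge\frac{de}\delta\Bigl(1-\sqrt{1-\delta X^2/d^2}\Bigr)\ge\frac{eX^2}{2d}\ge e+2.
$$
The image of $R$ in $\PP^n$ spans at most a $\PP^e$. Hence a subdivisor of $R|_X$ of degree $e+2\le m+1$ imposes at most $e+1$ conditions on $|L|$. This contradicts Lemma \ref{va}.
\end{proof}

\section{Severi bundles in large genus}

We use a theorem of Krasikov and Litsyn \cite{KL}: for each fixed $r\ge4$, there are only finitely many $N$ for which $K_r(\cdot,N)$ has an integer zero other than $N/2$.

\begin{proposition}\label{finite}
Case {\rm(iii)} of Proposition \ref{three} occurs for only finitely many $g$.
\end{proposition}

\begin{proof}
Suppose we have a sequence of such bundles with $g\to\infty$, so that $N\to\infty$. We may assume that $r$ is constant or tends to infinity. A constant $r\ge4$ is excluded by the theorem just quoted. If $r=3$, then $a_3=0$ means $s^2=3N-2$. So $d\to\infty$, contradicting Proposition \ref{large}.

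Hence $r\to\infty$, and $s<1000r^2$ for large $r$ by Proposition \ref{large}. Propositions \ref{first} and \ref{arith} show that $y<r$ for large $r$. Formula \eqref{yr}, which depends only on Lemma \ref{edge}(i), then shows that $u$ is bounded. Since $u>\sqrt2$, it also gives $y\ge r/12$ for large $r$. Thus $y\to\infty$ and $N=O(y)$. By Lemma \ref{edge}(ii), $(N,r,y)$ is a first zero. This contradicts Proposition \ref{arith} with $r$ and $y$ interchanged.
\end{proof}

\begin{theorem}\label{main}
There is a constant $g_0$ with the following property. If $g\ge g_0$ and $E$ is a stable bundle of rank $2$ with $s\le d\le4g-4-s$, then
$$
h^0(E)\le\frac{d-s}2+1,
$$
unless
\begin{enumerate}
\item[(a)] $X$ is a smooth plane curve of degree $s+2$, and $E$ or $E^*\otimes\omega_X$ is isomorphic to $T_{\PP^2}(-1)|_X$, or
\item[(b)] $g$ is odd, $s=g-1$ and $\det E\simeq\omega_X$.
\end{enumerate}
\end{theorem}

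\begin{proof}
Choose $g_0\ge15$ larger than all the genera in Proposition \ref{finite}, and let $E$ be a Severi bundle. By Serre duality we may assume $d\le2g-2$. Write $E=E_0\otimes B$, where $E_0$ is a minimal Severi bundle and $k=\deg B\ge0$. If $k=0$, then $E$ is itself minimal and Proposition \ref{three} applies.

Suppose $k\ge1$. Then $\deg E_0<2g-2$, so $E_0=T_{\PP^2}(-1)|_X$. Here $X$ is a plane curve of degree $s+2$, with $g=s(s+1)/2$ and $s\ge5$, and $m=k+1$. Since $a_2=0$ we have $a_3\neq0$, so $k\ge2$.

The curve $X$ has Clifford index $s-2$ (see \cite{ELMS}). Hence every line bundle $A$ of degree at most $2g-s$ satisfies
$$
h^0(A)\le\max\Bigl(1,\frac{\deg A-s+4}2\Bigr);
$$
when $h^1(A)\le1$ this follows from Riemann--Roch. Now $E$ is an extension of line bundles of degrees $k+1$ and $k+1+s$, and $k+1+s\le g-1+s/2\le2g-s$. Therefore
$$
h^0(E)\le\frac k2+\frac{k+5}2<k+3=m+2,
$$
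a contradiction.
\end{proof}

\section{Examples}

\begin{center}
{\bf (a) Plane curves}
\end{center}

These examples appear in \cite{CS}. Let $X$ be a smooth plane curve of degree $d\ge4$ and $E=T_{\PP^2}(-1)|_X$. Then $E$ is globally generated, $h^0(E)\ge3$ and $h^0(E^*)=0$. So every quotient line bundle is globally generated and non-trivial, and its degree is at least the gonality $d-1$. Hence $m\le1$. Some non-zero section has a zero, so $m=1$ and $E$ is a Severi bundle with $s=d-2$.

\medskip
\begin{center}
{\bf (b) Curves on K3 surfaces}
\end{center}

The bundles used here are those of Lazarsfeld \cite{Lz} and Mukai \cite{Mu}. Their restrictions to curves were studied by Voisin \cite{Vo}.

\begin{proposition}\label{K3}
For every $k\ge1$ there is a curve of genus $g=2k+1$ carrying a Severi bundle with determinant $\omega_X$, $m=k$ and $s=g-1$.
\end{proposition}

\begin{proof}
Let $S$ be a K3 surface with $\operatorname{Pic}S=\ZZ H$ and $H^2=4k$. By \cite{Mu} there is a stable vector bundle $F$ on $S$ with the isotropic Mukai vector $(2,H,k)$. It has $\chi(F)=k+2$ and $h^2(F)=0$. Also $h^1(F)=0$. Otherwise there would be a non-split extension of $F$ by $\cO_S$. This is stable because $H$ generates $\operatorname{Pic}S$, but its Mukai vector $(3,H,k+1)$ has square $-2k-6<-2$. Hence $h^0(F)=k+2$.

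The pencils in $H^0(F)$ depend on $2k$ parameters, whereas $\dim|H|=2k+1$. So we can choose a smooth $X\in|H|$ which is not the degeneracy locus of a pencil. Put $E=F|_X$. Then $\det E=\omega_X$ and $h^0(E)\ge k+2$.

Suppose $E$ has a line subbundle of degree $j\ge k+1$, with quotient $A$. The elementary transformation $F'=\ker(F\to A)$ is a vector bundle with trivial determinant and $\chi(F')=j+2-k\ge3$. Since $h^2(F')=h^0(F')$, it has two independent sections. They do not lie in a common line subsheaf, by the stability of $F$. So they trivialize $F'$, and as sections of $F$ they degenerate exactly along $X$. This contradicts the choice of $X$.

Thus $s\ge2k$. As $s$ is even and at most $g$, we get $s=2k$ and $m=k$. Theorem \ref{CS} now gives $h^0(E)=m+2$.
\end{proof}

\begin{center}
{\bf (c) Hyperelliptic curves}
\end{center}

Let $X$ be hyperelliptic, with hyperelliptic line bundle $h$, and let $p_1,p_2$ be general points. For $1\le s\le g$, Lange and Newstead \cite[Corollary 3.7]{LN} show that a general sequence of $s$ elementary transformations of $\cO(p_1)\oplus\cO(p_2)$ yields a bundle
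$$
F_s\supset\cO(p_1)\oplus\cO(p_2)
$$
of degree $s+2$ and Segre invariant $s$. We twist it, as in \cite[section 4]{LN}. For $k\ge0$, the bundle $F_s\otimes h^k$ has $m=2k+1$ and at least $2k+2$ independent sections. The bundle $F_s\otimes h^k(-p_1)$ has $m=2k$ and at least $2k+1$ independent sections. So $h^0\ge m+1$ is achieved for all $m\ge0$ and $1\le s\le g$.

If $s=0$ and $0\le m\le2g-2$, then $E$ is an extension of two line bundles of degree $m$. By Clifford's theorem, $h^0(E)\le m+2$ for $m$ even and $h^0(E)\le m+1$ for $m$ odd. These bounds are attained by $h^k\oplus h^k$ and $h^k(p_1)\oplus h^k(p_1)$.

Combining these examples with Theorems \ref{CS} and \ref{main}, we obtain the solution of Severi's problem in large genus.

\begin{theorem}\label{exact}
Let $g\ge g_0$, $0\le s\le g$, $d\equiv s\bmod2$ and $s\le d\le4g-4-s$. The maximum of $h^0(E)$, over all curves of genus $g$ and all bundles $E$ of rank $2$, degree $d$ and Segre invariant $s$, is $\frac{d-s}2+2$ if
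\begin{enumerate}
\item[(i)] $s=0$ and $d\equiv0\bmod4$, or
\item[(ii)] $g=s(s+1)/2$ and $d=s+2$ or $d=4g-6-s$, or
\item[(iii)] $g$ is odd, $s=g-1$ and $d=2g-2$.
\end{enumerate}
In all other cases it is $\frac{d-s}2+1$.
\end{theorem}

\end{document}
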